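\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Fiberwise general position]{Fiberwise general position and exact bounds for transversal planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{covering dimension, general position, semialgebraic set, transversal plane, regular map, Boltyanski compactum}
\subjclass{Primary: 54F45; Secondary: 55M10, 14P10.}

\begin{abstract}
We prove a general position theorem for the fibers of a map with respect to arbitrary semialgebraic conditions. It has the following consequences.

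\smallskip\noindent
{\bf Theorem 1.} Let $f\colon X\to Y$ be a perfect map of metrizable spaces with $\dim f\leq n<m$ and $\dim Y\leq k$. For almost all bounded maps $g\colon X\to\R^m$, every $y\in Y$ and every semialgebraic set $Z\subset\R^m$, the set $g(f^{-1}(y))\cap Z$ is finite or of dimension at most $n+\dim Z-m$. If $Z$ is a $d$-plane and $d<m-n$, then $f^{-1}(y)\cap g^{-1}(Z)$ has at most $\frac{k+(d+1)(m-d)}{m-n-d}$ points. This bound is best possible.

\smallskip\noindent
{\bf Theorem 2.} Let $X$ be an $n$-dimensional compactum and $2\leq r\leq n/2$. The $r$-regular maps are dense in $C(X,\R^m)$ if and only if $m\geq\dim X^{r+1}+r$.

\smallskip\noindent
We settle all five conjectures from the paper of Bogatyi and Valov on Roberts' type embeddings. The first three are true, and so is the generic planes conjecture. The last two fail in general, and we find the exact condition under which they hold.
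\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are metrizable, maps are continuous and $I=[-1,1]$. An inequality $\dim A\leq s$ with $s<0$ means that $A$ is empty. The space $C^*(X,\R^m)$ of bounded maps carries the source limitation topology, and a property holds for \emph{almost all} maps if it holds on a dense $G_\delta$-set. Given $f\colon X\to Y$, let $X_f^{[q]}$ be the space of tuples $x=(x_1,\dots,x_q)$ of distinct points lying in one fiber of $f$. We write $f(x)$ for their common image and $g(x)$ for $(g(x_1),\dots,g(x_q))$.

Bogatyi and Valov \cite{bv} estimated how the fibers of $f$ meet the planes of $\R^m$ under a typical map, provided $\dim Y=0$. They closed their paper with five conjectures on bases of higher dimension and on the sharpness of the estimates. (We quote \cite{bv} in the numbering of its arXiv version.) All our upper estimates come from one theorem, a counterpart for continuous maps of the multijet transversality theorem.

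\begin{thm}\label{main}
Let $f\colon X\to Y$ be a perfect map with $\dim f\leq n$ and $\dim Y\leq k$, and let $E\subset(\R^m)^q\times\R^b$ be semialgebraic. Then for almost all $g\in C^*(X,\R^m)$ the set
$$P_E(g)=\{(f(x),w)\in Y\times\R^b: x\in X_f^{[q]},\ (g(x),w)\in E\}$$
has dimension at most $k+q(n-m)+\dim E$.
\end{thm}

Fix integers $0\leq t\leq d\leq T\leq m$. Let $\PP$ be the family of $d$-planes in $\R^m$ whose direction space $L$ satisfies $\Pi^t\subset L\subset\Pi^T$ for some coordinate subspaces of dimensions $t$ and $T$. Thus $\dim\PP=m-d+(T-d)(d-t)$. Let $Z_q\subset(\R^m)^q$ consist of the tuples contained in a plane from $\PP$, and put
$$c(q)=\max\{(q-1)(m-T),\ (q-1)(m-d)-(T-d)(d-t)\},\qquad q\geq1.$$
The maximum equals the first term if $q\leq d-t+1$, and the second if $q\geq d-t+1$. When $m>n+d$, the inequality $k+qn\geq c(q)$ holds exactly for $q\leq N$, where
$$N=1+\left\lfloor\min\left\{\frac{k+n+(T-d)(d-t)}{m-n-d},\ \frac{k+n}{m-n-T}\right\}\right\rfloor$$
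and the second fraction is omitted if $m\leq n+T$.

\begin{thm}\label{planes}
Let $f$ be as in Theorem \ref{main} and $m>n+d$. Almost all $g\in C^*(X,\R^m)$ have the following properties for every $q\geq1$.
\begin{itemize}
\item[(a)] The set $C_q(g)=\{x\in X_f^{[q]}:g(x)\in Z_q\}$ and its image $B_q(g)=\{(f(x),g(x)):x\in C_q(g)\}$ have dimension at most $k+qn-c(q)$.
\item[(b)] The pairs $(y,\Pi)\in Y\times\PP$ with $|f^{-1}(y)\cap g^{-1}(\Pi)|\geq q$ form a set of dimension at most $k+\dim\PP-q(m-n-d)$.
\item[(c)] $|f^{-1}(y)\cap g^{-1}(\Pi)|\leq N$ for all $y\in Y$ and $\Pi\in\PP$.
\end{itemize}
\end{thm}

For $k=0$, item (c) is \cite[Theorem 1.5]{bv}. For arbitrary $k$ it proves Conjecture 1 of \cite{bv}, in which only the first of the two fractions appears. Item (a) proves Conjecture 3 of \cite{bv}; the case $d=0$ is the theorem of Tuncali and Valov on regularly branched maps \cite{tv2}. When $Y$ is a point, $t=0$ and $T=m$, the bound in (b) is $qn-(q-d-1)(m-d)$. This is the generic planes conjecture, special cases of which were proved by Bogatyi \cite{bo}. Bogataya, Bogatyi and Valov \cite{bbv} obtained the estimates for planes and for $B_q(g)$, fiber by fiber over a zero-dimensional base, in three situations: $q=1$; $d=1$, $q\leq3$, $m\geq2n+1$; and $(n,m,d,q)=(1,3,1,4)$.

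The next result extends the theorem of Roberts \cite{ro}. Taking $Z$ to be a plane, we obtain Conjecture 2 of \cite{bv} for metrizable spaces.

\begin{thm}\label{roberts}
Let $f$ be as in Theorem \ref{main} and $m>n$. Almost all $g\in C^*(X,\R^m)$ have the following property. For every $y\in Y$ and every semialgebraic $Z\subset\R^m$, the set $A=f^{-1}(y)\cap g^{-1}(Z)$ is finite if $\dim Z<m-n$, and otherwise
$$\dim A\leq\dim g(A)\leq n+\dim Z-m.$$
\end{thm}

We turn to lower estimates. The converse of the transversal Tverberg theorem \cite[Theorem 1.1]{bv} says that condition (iii) below implies $n_1+\dots+n_q\geq c(q)$. We complete it to a criterion.

\begin{thm}\label{criterion}
For integers $n_1,\dots,n_q\geq0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\sum_{i\in S}n_i\geq c(|S|)$ for every non-empty $S\subset\{1,\dots,q\}$.
\item[(ii)] There are maps $a_i\colon I^{n_i}\to\R^m$ such that $(g_1\times\dots\times g_q)^{-1}(Z_q)$ is non-empty whenever each $g_i$ is close enough to $a_i$.
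\item[(iii)] There are sets $M_i\subset\R^m$ of $n_i+1$ points, all of whose coordinates together are algebraically independent, and a plane from $\PP$ meeting the affine hull of every $M_i$.
\end{itemize}
In this case the $a_i$ can be chosen so that the sets in {\rm(ii)} have dimension at least $n_1+\dots+n_q-c(q)$.
\end{thm}

This decides Conjectures 4 and 5 of \cite{bv}; see Corollary \ref{conj}.

Bogataya, Bogatyi and Kudryavtseva \cite{bbk} showed that $N$ cannot be lowered when $X$ is a simplex, $k=t=0$ and $T=m$. We prove this for all values of the parameters and for a much wider class of spaces. A finite-dimensional compactum $X$ is \emph{standard} if $\dim X^2=2\dim X$, and is a \emph{Boltyanski compactum} otherwise.

\begin{thm}\label{sharp}
Let $X$ be a compactum with $\dim X=n\geq1$, let $m>n+d$, and let $f\colon I^k\times X\to I^k$ be the projection.
\begin{itemize}
\item[(a)] If $X$ is standard and $q\leq N$, then $\dim C_q(g)\geq k+qn-c(q)$ for all $g$ in a non-empty open subset of $C(I^k\times X,\R^m)$.
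\item[(b)] If $X$ is standard, or if $X$ is arbitrary and $m=n+d+1$, then $C_N(g)\neq\emptyset$ for all $g$ in a non-empty open set.
\end{itemize}
\end{thm}

For Boltyanski compacta the bound of \cite{bv} can be beaten. Recall that a map into $\R^m$ is \emph{$r$-regular} if any $r+1$ distinct points have affinely independent images. By Boltyanski's theorem \cite{bol}, such maps are dense when $m\geq(r+1)n+r$. Theorem \ref{sharp} shows that this inequality is necessary for every standard compactum of dimension $n\geq1$.

\begin{thm}\label{regular}
Let $X$ be an $n$-dimensional Boltyanski compactum and $2\leq r\leq n/2$. Then the $r$-regular maps are dense in $C(X,\R^m)$ if and only if $m\geq(r+1)n$.
\end{thm}

For both kinds of compacta the threshold equals $\dim X^{r+1}+r$, which gives Theorem 2 of the abstract. The corresponding result for embeddings ($r=1$) is known from the work of McCullough and Rubin, Krasinkiewicz, Spie\.z, and Dranishnikov, Repov\v s and \v S\v cepin \cite{mr,kr,sp,drs}. For Boltyanski compacta we do not determine the exact bound outside the ranges of Theorems \ref{sharp}(b) and \ref{regular}.

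Theorem \ref{main} is proved in Section 2, and Theorems \ref{planes} and \ref{roberts} in Section 3. Section 4 contains the lower estimates and Section 5 treats regular maps. Section 6 collects further consequences and the remaining problem.

Finally, some conventions. Euclidean spaces carry the maximum norm. Basic neighborhoods of $g$ in the source limitation topology are the sets $\{g':\|g'(x)-g(x)\|\leq\alpha(x)\text{ for all }x\}$, where $\alpha\colon X\to(0,1]$ is continuous. With this topology $C^*(X,\R^m)$ is a Baire space (see \cite{bv}). We use the standard facts of dimension theory \cite{e} and of semialgebraic geometry \cite{bcr} freely.

\section{Proof of Theorem \ref{main}}

Two known theorems are needed.

\smallskip\noindent
(P) \emph{If $f\colon X\to Y$ is perfect, $\dim f\leq n$ and $\dim Y<\infty$, then there is $h\colon X\to I^n$ such that $(f,h)\colon X\to Y\times I^n$ is zero-dimensional.} This is due to Pasynkov \cite{p} for compacta and to Tuncali and Valov \cite{tv1} in general; see also \cite[Theorem 4.1]{tv2}.

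\smallskip\noindent
(K) A map of metric spaces is \emph{uniformly zero-dimensional} if for each $\varepsilon>0$ there is $\delta>0$ such that the preimage of any set of diameter $<\delta$ is a union of disjoint relatively open sets of diameter $<\varepsilon$. Kat\v etov \cite{k} proved that \emph{such maps do not lower dimension, and every metric space of dimension $\leq k$ admits such a map into $\R^k$.}

\smallskip
We shall approximate a given map so that, for points $x_i$ of one fiber taken from prescribed disjoint closed sets, all but $k+qn$ coordinates of $g(x)$ belong to prescribed countable sets. Those countable sets are chosen by Roberts' device of algebraic independence \cite{ro}.

\begin{lem}\label{generic}
For every semialgebraic $E\subset\R^M$ there are countable dense sets $V_1,\dots,V_M\subset\R$ such that
$$\dim\{z\in E:z_j=v_j\text{ for }j\in J\}\leq\dim E-|J|$$
whenever $J\subset\{1,\dots,M\}$ and $v_j\in V_j$.
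\end{lem}

\begin{proof}
Let $\mathbb K$ be the countable field generated by the coefficients of polynomials defining $E$. Take $r_1,\dots,r_M$ algebraically independent over $\mathbb K$ and put $V_j=r_j+\Q$. The points $v\in\R^J$ violating the inequality form a semialgebraic set of dimension $<|J|$. By the Tarski--Seidenberg theorem this set is defined over $\mathbb K$. Hence it lies in the zero set of a non-zero polynomial over $\mathbb K$, and so it misses $\prod_{j\in J}V_j$.
\end{proof}

The next lemma is a form of Ostrand's covering theorem. The idea of making different functions locally constant on different families also comes from the work of Kolmogorov and Ostrand on superpositions; see \cite{o}.

\begin{lem}\label{ostrand}
Let $\dim Y\leq k$. For every open cover of $Y$ and every $L$ there are discrete closed families $\mathcal G_1,\dots,\mathcal G_L$ refining it such that each point of $Y$ is covered by all but at most $k$ of these families.
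\end{lem}

\begin{proof}
Take a subordinate locally finite partition of unity $\{\varphi_a\}$ with at most $k+1$ functions non-zero at each point. Choose disjoint intervals $(s_l,t_l)$, $l\leq L$, with $0<s_l<t_l\leq1/(k+1)$. Let $\mathcal G_l$ consist of the sets
$$\{y:\varphi_a(y)\geq t_l\text{ for }a\in\sigma,\ \varphi_a(y)\leq s_l\text{ for }a\notin\sigma\},$$
where $\sigma$ is finite and non-empty. This family is closed, disjoint and locally finite. The largest of the numbers $\varphi_a(y)$ is at least $1/(k+1)$. So $\mathcal G_l$ covers $y$ unless one of the other positive values, of which there are at most $k$, belongs to $(s_l,t_l)$.
\end{proof}

From now on $f$ is as in Theorem \ref{main}, and $g_j$ is the $j$-th coordinate of $g$.

\begin{lem}\label{key}
Let $B_1,\dots,B_q\subset X$ be disjoint closed sets and let $V_{ij}\subset\R$, $i\leq q$, $j\leq m$, be dense. Then the maps $g$ with the following property are dense in $C^*(X,\R^m)$: if $x_i\in B_i$, $i\leq q$, lie in one fiber of $f$, then $g_j(x_i)\in V_{ij}$ for all but at most $k+qn$ pairs $(i,j)$.
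\end{lem}

\begin{proof}
Fix $g^0\in C^*(X,\R^m)$ and $\alpha\colon X\to(0,1]$. Call a set $A\subset X$ \emph{small} if $\diam g^0(A)<\inf_A\alpha$. Take $h$ from (P); the map $F=(f,h)$ is perfect. Each fiber of $F$ is covered by finitely many disjoint small open sets, and these sets cover the preimage of a neighborhood of the corresponding point. Since $I^n$ is compact and $Y$ is paracompact, there are a locally finite open cover $\omega$ of $Y$ and positive integers $s(O)$, $O\in\omega$, such that
\begin{itemize}
\item[(1)] if $Q\subset I^n$ and $\diam Q\leq1/s(O)$, then $F^{-1}(O\times Q)$ is covered by finitely many disjoint small open sets.
\end{itemize}

Choose pairwise disjoint finite sets $D_{j,s}\subset I$, $j\leq m$, $s\geq1$, such that $D_{j,s}$ cuts $I$ into intervals of length $\leq1/s$. Choose also a decreasing sequence $\delta(r)>0$ such that, for each $r$, the open $\delta(r)$-neighborhoods of the $m$ sets $\bigcup_{s\leq r}D_{j,s}$ are pairwise disjoint.

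Apply Lemma \ref{ostrand} with $L=qm$ to get families $\mathcal G_{ij}$, each member $G$ of which lies in some $O_G\in\omega$ and meets only finitely many elements of $\omega$. Members of different families are regarded as different. Put
$$s_G=s(O_G),\qquad r_G=\max\{s(O):O\in\omega,\ O\cap G\neq\emptyset\}.$$
For $G\in\mathcal G_{ij}$ let $U_G$ be the open $\delta(r_G)$-neighborhood of $D_{j,s_G}$. If $G$ meets $G'$, then $\max\{s_G,s_{G'}\}\leq\min\{r_G,r_{G'}\}$. Therefore
\begin{itemize}
\item[(2)] $U_G\cap U_{G'}=\emptyset$ whenever $G\in\mathcal G_{ij}$ meets $G'\in\mathcal G_{ij'}$ and $j\neq j'$.
\end{itemize}

The set $(I\setminus U_G)^n$ is a finite disjoint union of closed boxes of diameter $\leq1/s_G$. By (1),
$$H_{ij}=B_i\cap\bigcup_{G\in\mathcal G_{ij}}F^{-1}\big(G\times(I\setminus U_G)^n\big)$$
is the union of a discrete family of small closed sets. On each of them let $g_j$ be a constant from $V_{ij}$ with $|g_j-g_j^0|\leq\alpha$. For fixed $j$ the sets $H_{1j},\dots,H_{qj}$ are closed and disjoint. Tietze's theorem, applied to $(g_j-g_j^0)/\alpha$, extends $g_j$ over $X$ with the same inequality.

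Let $x_i\in B_i\cap f^{-1}(y)$ for $i\leq q$. For at most $k$ pairs $(i,j)$ the family $\mathcal G_{ij}$ does not cover $y$. For any other pair $y$ lies in some $G\in\mathcal G_{ij}$, and then $x_i\in H_{ij}$ unless a coordinate of $h(x_i)$ lies in $U_G$. By (2), for each $i$ this exception occurs for at most $n$ indices $j$.
\end{proof}

\begin{pro}\label{avoid}
Let $Y'\subset Y$ be closed with $\dim Y'\leq k'$, where $k'\geq0$, and let $Z\subset(\R^m)^q$ be semialgebraic with $\dim Z<q(m-n)-k'$. Then for almost all $g$ there is no $x\in X_f^{[q]}$ with $f(x)\in Y'$ and $g(x)\in Z$.
\end{pro}

\begin{proof}
We first find countably many tuples $(B_1,\dots,B_q)$ of disjoint closed sets whose products cover $X_f^{[q]}$. Since $f$ is perfect, for each $l$ there is a $\sigma$-discrete closed cover of $Y$ such that, for every member $D$, the set $f^{-1}(D)$ is a finite union of closed sets $A_{D,1},A_{D,2},\dots$ of diameter $<1/l$. Take one of the countably many discrete families involved and indices $a_1,\dots,a_q$. Let $B_i$ be the union of the sets $A_{D,a_i}$ over those $D$ in the family for which $A_{D,a_1},\dots,A_{D,a_q}$ are defined and pairwise disjoint. These tuples are as required.

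Fix such a tuple and a compact set $Z_0\subset Z$. Call $x\in X_f^{[q]}$ admissible if $x\in\prod B_i$ and $f(x)\in Y'$. Since $Z$ is $\sigma$-compact, it is enough to show that the set $\mathcal U$ of maps $g$ with $g(x)\notin Z_0$ for all admissible $x$ is open and dense.

Let $g\in\mathcal U$. For $y\in Y$, the set of values $g(x)$ on admissible tuples over $y$ is compact and misses $Z_0$. As $f$ is closed, the distance from $g(x)$ to $Z_0$ is bounded away from zero on admissible tuples over a neighborhood of $y$. A partition of unity gives a map $\beta\colon Y\to(0,1]$ such that this distance always exceeds $\beta(f(x))$. All maps which are $\beta\circ f$-close to $g$ lie in $\mathcal U$, so $\mathcal U$ is open.

Let $V_{ij}$ be the sets provided by Lemma \ref{generic} for $Z$. Apply Lemma \ref{key} to the restriction $f^{-1}(Y')\to Y'$ and extend the approximation over $X$ by Tietze's theorem. For the resulting map $g$ and admissible $x$, at least $qm-k'-qn>\dim Z$ coordinates of $g(x)$ belong to the corresponding sets $V_{ij}$. Hence $g(x)\notin Z$, and $\mathcal U$ is dense.
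\end{proof}

{\em Proof of Theorem \ref{main}.}
Put $s=k+q(n-m)+\dim E$. If $s<0$, apply Proposition \ref{avoid} to $Y'=Y$ and the projection of $E$ to $(\R^m)^q$.

Let $s\geq0$, and take a uniformly zero-dimensional map $\lambda\colon Y\to\R^k$. Assign a countable dense set of \emph{special} values to every coordinate of $\R^k\times\R^b$: the set $\Q$ to the first $k$ coordinates, and the sets given by Lemma \ref{generic} for $E$ to the last $b$.

Prescribe special values for $a$ of the first $k$ coordinates and for $s+1-a$ of the last $b$. By (K), the points $y$ for which $\lambda(y)$ has the prescribed values form a closed set $Y'$ with $\dim Y'\leq k-a$. The points $(z,w)\in E$ for which $w$ has the prescribed values project onto a set $Z\subset(\R^m)^q$ with
$$\dim Z\leq\dim E-(s+1-a)=q(m-n)-(k-a)-1.$$
So Proposition \ref{avoid} applies to $Y'$ and $Z$.

There are countably many prescriptions. Hence, for almost all $g$, every point of $(\lambda\times\mathrm{id})(P_E(g))$ has at most $s$ special coordinates. The set of all such points has dimension $\leq s$, because a coordinatewise homeomorphism carries it onto the N\"obeling set of points with at most $s$ rational coordinates. Since $\lambda\times\mathrm{id}$ is uniformly zero-dimensional, (K) gives $\dim P_E(g)\leq s$. \qed

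\section{Proof of Theorem \ref{planes} and Theorem \ref{roberts}}

{\em Proof of Theorem \ref{planes}.}
Represent a plane by the orthogonal projector onto its direction space together with the foot of the perpendicular from the origin. This makes $\PP$ a semialgebraic set. The set
$$E=\{(z_1,\dots,z_q,\Pi):z_i\in\Pi\in\PP\}$$
has dimension $\dim\PP+qd$, and Theorem \ref{main} yields (b).

The set $Z_q$ is a projection of $E$, so $\dim Z_q\leq\dim\PP+qd$. Moreover, $\dim Z_q\leq m+(q-1)T$, because all differences $z_i-z_1$ lie in one coordinate $T$-plane. Together these inequalities say that $\dim Z_q\leq qm-c(q)$. Theorem \ref{main}, applied to $\{(z,z):z\in Z_q\}$, gives $\dim B_q(g)\leq k+qn-c(q)$. In particular $B_{N+1}(g)$ is empty, which is (c).

By (c), $g$ is finite-to-one on each fiber of $f$. Thus $x\mapsto(f(x),g(x))$ is a perfect finite-to-one map on the $q$-fold fiber product of $X$ over $Y$. By the Hurewicz theorem on dimension-lowering maps, the preimage of $B_q(g)$ has dimension at most $\dim B_q(g)$. This preimage contains $C_q(g)$, and (a) follows. \qed

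\medskip
{\em Proof of Theorem \ref{roberts}.}
Let $b\geq0$ and $q=k+b+1$. Consider semialgebraic sets $Z^1,\dots,Z^q\subset\R^m\times\R^b$ defined over $\Q$, with fibers $Z^i_w\subset\R^m$. Take the union of the products $Z_w^1\times\dots\times Z_w^q$ over those $w$ for which all factors have dimension $<m-n$. This union is semialgebraic, of dimension at most
$$b+q(m-n-1)<q(m-n)-k.$$
Only countably many unions arise in this way. By Proposition \ref{avoid}, for almost all $g$ none of them contains a point $g(x)$ with $x\in X_f^{[q]}$. Fix such a map $g$, a point $y$ and a semialgebraic set $Z$.

Treating the coefficients in a description of $Z$ as variables, we write $Z$ as a fiber of a family defined over $\Q$, with $b$ parameters, say. If $\dim Z<m-n$, take all $Z^i$ equal to this family. We get $|A|\leq k+b$. In particular, $g$ is finite-to-one on the compactum $f^{-1}(y)$, and therefore $\dim A\leq\dim g(A)$ for every $Z$.

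We estimate $\dim g(A)$ by induction on $e=\dim Z\geq m-n$. Write $H_{j,v}=\{z:z_j=v\}$. For each $j$ we have $\dim(Z\cap H_{j,v})<e$ for all but finitely many $v$; call such $v$ regular.

Let $e=m-n$. For rational $v$, the sections $Z\cap H_{j,v}$ are fibers, over the same parameter value, of families defined over $\Q$. By the choice of $g$, the set $g(A)$ meets $H_{j,v}$ for at most $k+b$ regular rational $v$. So, for every $j$, it misses $H_{j,v}$ for a dense set of $v$. Hence $\dim g(A)\leq0$.

Let $e>m-n$. By induction, $\dim(g(A)\cap H_{j,v})\leq n+e-m-1$ for regular $v$. The boxes bounded by such hyperplanes form a base of $\R^m$. Hence $\dim g(A)\leq n+e-m$. \qed

\section{Proof of Theorem \ref{criterion} and Theorem \ref{sharp}}

In the next two lemmas $k,n_1,\dots,n_q$ are non-negative integers such that
\begin{itemize}
\item[(3)] $k+\sum_{i\in S}n_i\geq c(|S|)$ for all non-empty $S\subset\{1,\dots,q\}$.
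\end{itemize}
We put $c=c(q)$, $c(0)=0$ and $M=k+n_1+\dots+n_q$.

We use Rado's theorem on independent transversals in its defect form \cite{ra,pe}: \emph{if subspaces $F_1,\dots,F_M$ of a finite-dimensional vector space satisfy $\dim\sum_{l\in J}F_l+M-|J|\geq c$ for all $J$, then some $c$ of them have linearly independent representatives.} Inequalities of the type (3) also govern the positivity of multidegrees in algebraic geometry \cite{cc}.

\begin{lem}\label{linear}
There are an open set $U\subset(\R^m)^q$, a smooth map $\rho\colon U\to\R^c$ with $\rho^{-1}(0)\subset Z_q$, and affine maps $a_i\colon I^k\times I^{n_i}\to\R^m$ with the following property. The map $a(y,x_1,\dots,x_q)=(a_i(y,x_i))_{i\leq q}$ sends $I^M$ into $U$, $\rho(a(0))=0$, and $\rho\circ a$ is a submersion at $0$.
\end{lem}

\begin{proof}
Put $p=d-t$ and write $\R^m=\R^t\times\R^p\times\R^{T-d}\times\R^{m-T}$. For an affine map $A\colon\R^p\to\R^{T-d}$ and $v\in\R^{m-T}$, the plane
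$$\Pi_{A,v}=\{(w,u,Au,v):w\in\R^t,\ u\in\R^p\}$$
belongs to $\PP$. So the map $\Psi(A,v,(w_i,u_i)_i)=(w_i,u_i,Au_i,v)_{i\leq q}$ takes values in $Z_q$.

Choose $u_1^0,\dots,u_q^0\in\R^p$ so that any $p+1$ or fewer of them are affinely independent. At the point $A=0$, $v=0$, $w_i=0$, $u_i=u_i^0$, the image of the differential of $\Psi$ is
$$\mathcal T=\{(w_i,u_i,Au_i^0,v)_{i\leq q}:\ w_i,u_i,A,v\text{ arbitrary}\}.$$
For non-empty $S$, the projection of $\mathcal T$ to $(\R^m)^S$ has codimension
$$(|S|-1)(m-T)+\max\{0,|S|-p-1\}(T-d)=c(|S|).$$
Restricting $\Psi$ to a complement of the kernel of its differential, we obtain a small smooth submanifold contained in $Z_q$, with tangent space $\mathcal T$ at a point $z^0$. In a neighborhood $U$ of $z^0$ it is the zero set of a submersion $\rho\colon U\to\R^c$.

Let $E_i\subset\R^c$ be the image of the $i$-th factor $\R^m$ under $d\rho(z^0)$. The quotient of $\R^c$ by $\sum_{i\notin S}E_i$ is isomorphic to the quotient of $(\R^m)^S$ by the projection of $\mathcal T$. Hence
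$$\dim\sum_{i\notin S}E_i=c-c(|S|).$$
Form a list $F_1,\dots,F_M$ from $k$ copies of $\R^c$ and $n_i$ copies of each $E_i$. Rado's condition is obvious if $J$ contains one of the first $k$ entries. Otherwise, let $S$ be the set of those $i$ for which $J$ contains no copy of $E_i$. Then $M-|J|\geq k+\sum_{i\in S}n_i\geq c(|S|)$, so the condition holds again.

Thus there are vectors $e_l\in F_l$ spanning $\R^c$. Lift them to $(\R^m)^q$, taking the lift in the $i$-th factor when $F_l$ is a copy of $E_i$. Let $a$ be the affine map with $a(0)=z^0$ whose partial derivatives are sufficiently small positive multiples of these lifts.
\end{proof}

A map $\varphi$ of a compactum to a cube is \emph{essential} if its restriction over the boundary does not extend to a map into the boundary. Equivalently, any partitions between the preimages of the pairs of opposite faces have a common point.

\begin{lem}\label{stable}
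Let $\varphi\colon K\to I^M$ be an essential map of a compactum. If $G\colon K\to(\R^m)^q$ is close enough to $a\circ\varphi$, then $\dim G^{-1}(Z_q)\geq M-c\geq0$.
\end{lem}

\begin{proof}
Complete the $c$ components of $\rho\circ a$ to local coordinates $\xi_1,\dots,\xi_M$ centered at $0$. Let $Q=\{|\xi_l|\leq\eta,\ l\leq M\}$ be a small cube in these coordinates, and put $K'=\varphi^{-1}(Q)$. The map $\varphi\colon K'\to Q$ is essential, since otherwise $\varphi$ could be changed on $K'$ so as to omit an interior point of $I^M$.

If $G$ is close to $a\circ\varphi$, then for $l\leq c$ the zero set of $\rho_l\circ G$ in $K'$ is a partition between the preimages of the faces $\xi_l=\pm\eta$. The intersection of these $c$ partitions lies in $G^{-1}(Z_q)$. If its dimension were less than $M-c$, we could choose partitions for the other $M-c$ pairs of faces so that the total intersection is empty. This contradicts essentiality.
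\end{proof}

{\em Proof of Theorem \ref{criterion}.}
Lemma \ref{stable} with $k=0$ and $\varphi=\mathrm{id}$ shows that (i) implies (ii), together with the dimension estimate. Assume (ii). Approximate the $a_i$ by maps which are linear on the simplexes of fine triangulations, the images of all vertices having algebraically independent coordinates. A plane from $\PP$ then meets the image of an $n_i$-simplex for every $i$, which gives (iii). Finally, (iii) passes to every subfamily $\{M_i:i\in S\}$, and \cite[Theorem 1.1]{bv} applied to these subfamilies gives (i). \qed

\medskip
{\em Proof of Theorem \ref{sharp}.}
If $X$ is standard, then its cohomological dimension over some field $R$ equals $n$ \cite[Section 3]{d3}. For arbitrary $X$ this is true with $R=\Z$. In either case there is a closed set $X_0$ with
$$\check H^n(X,X_0;\Z)\otimes R=\check H^n(X,X_0;R)\neq0.$$
By Hopf's theorem, some map $\psi\colon(X,X_0)\to(S^n,*)$ is non-zero on $n$-dimensional cohomology over $R$. Choose as many disjoint copies of $I^n$ in $S^n\setminus\{*\}$ as needed, and let $\varphi_i\colon X_i\to I^n$ be the restrictions of $\psi$ over them. The compacta $X_i$ are disjoint. By excision, each $\varphi_i$ pulls the generator of $H^n(I^n,\partial I^n;R)$ back to a non-zero class.

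(a) As $R$ is a field, the K\"unneth formula shows that
$$\mathrm{id}\times\varphi_1\times\dots\times\varphi_q\colon I^k\times X_1\times\dots\times X_q\to I^{k+qn}$$
is essential. Since $q\leq N$, condition (3) holds with all $n_i=n$. Put $g^0(y,x)=a_i(y,\varphi_i(x))$ on $I^k\times X_i$, and extend $g^0$ over $I^k\times X$. By Lemma \ref{stable}, all maps close to $g^0$ satisfy the required inequality.

(b) For standard $X$ take $q=N$ in (a). Now let $X$ be arbitrary and $m=n+d+1$. Then $N=k+N_0$, where $N_0=(m-T)+(p+1)(T-d)$.

The plane $\Pi_{A,v}$ is the graph of an affine map $P\colon\R^d\to\R^{n+1}$. It is determined by $N_0$ free parameters $\xi_1,\dots,\xi_{N_0}$, namely the coordinates of $v$ and of the values of $A$ at $p+1$ affinely independent points. Add the parameters $\xi_{N_0+l}=\xi_1-2y_l$, $l\leq k$. Then a point $\xi\in I^N$ determines a point $y(\xi)\in I^k$ and a map $P_\xi$, and
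$$\xi_i=P_\xi(\zeta_i)_{j(i)}-b_i(y(\xi)),\qquad i\leq N,$$
for suitable points $\zeta_i\in\R^d$, indices $j(i)$ and linear functions $b_i$.

Take $C>\max_{i,\xi}\|P_\xi(\zeta_i)\|$. On $I^k\times X_i$ put $g^0(y,x)=(\zeta_i,\eta)$, where $\eta_{j(i)}=b_i(y)$ and the other $n$ coordinates of $\eta$ form the vector $C\varphi_i(x)$. Extend $g^0$ over $I^k\times X$. For a map $g=(g',g'')$ into $\R^d\times\R^{n+1}$ define
$$\Gamma_i(x,\xi)=g''(y(\xi),x)-P_\xi\big(g'(y(\xi),x)\big),\qquad x\in X_i,\ \xi\in I^N.$$
If $g=g^0$, the coordinate $j(i)$ of $\Gamma_i$ equals $-\xi_i$. Each of the other coordinates has the sign of the corresponding coordinate of $\varphi_i(x)$ whenever the latter is $\pm1$. These signs, and the signs on the faces $\xi_i=\pm1$, are preserved for $g$ close to $g^0$.

For such $g$, the closed set $L_i=\{\xi:\Gamma_i(x,\xi)=0\text{ for some }x\in X_i\}$ misses the faces $\xi_i=\pm1$. Let $\gamma\colon I\to I^N$ be a path joining these faces. The map $\varphi_i\times\mathrm{id}\colon X_i\times I\to I^{n+1}$ is essential by the suspension isomorphism. The zero sets of the coordinates of $\Gamma_i(x,\gamma(\tau))$ are partitions between the preimages of opposite faces, so they have a common point. Thus $\gamma$ meets $L_i$. It follows that $L_i$ is a partition of $I^N$ between the faces $\xi_i=\pm1$, and hence there is $\xi\in L_1\cap\dots\cap L_N$. The graph of $P_\xi$ meets $g(\{y(\xi)\}\times X_i)$ for every $i\leq N$. \qed

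\section{Proof of Theorem \ref{regular}}

For an $n$-dimensional Boltyanski compactum we have $\dim X^l=l(n-1)+1$ for all $l\geq1$ \cite[Section 3]{d3}. Let $W\subset\R^m$ and $B$ be finite-dimensional compacta. Call $W$ \emph{$B$-negligible} if the maps $B\to\R^m\setminus W$ are dense in $C(B,\R^m)$. We rely on two theorems of Dranishnikov.

\smallskip\noindent
(D1) \emph{Suppose that $\dim W\leq m-3$ and $W$ is tame, that is, $U\setminus W$ is simply connected for every open ball $U$. If $\dim(W\times B)<m$, then $W$ is $B$-negligible} \cite{d1}; see also \cite{l}.

\smallskip\noindent
(D2) \emph{If $W$ is $B$-negligible, then $\dim(W\times B)<m$} \cite{d2}.

\smallskip
We apply them to a set swept out by secant planes. Let $B_0,\dots,B_r\subset X$ be disjoint non-empty closed sets, and let $\Lambda$ be an $(r-1)$-simplex contained in
$$\{\lambda\in\R^r:\lambda_1+\dots+\lambda_r=1,\ \text{all }\lambda_i\neq0\}.$$
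Put $B=B_1\cup\dots\cup B_r$, $K=B_1\times\dots\times B_r\times\Lambda$ and $u=rn+r-1$. For $g\in C(B,\R^m)$ define
$$\pi_g\colon K\to\R^m,\quad\pi_g(x,\lambda)=\sum_{i=1}^r\lambda_ig(x_i),\qquad W_g=\pi_g(K).$$
Let $M_g$ be the set of points having more than one preimage under $\pi_g$.

\begin{lem}\label{secant}
Let $m>u$. For almost all $g\in C(B,\R^m)$ the map $\pi_g$ is finite-to-one, $\dim W_g\leq u$ and $\dim M_g\leq2u-m$. If $m\geq u+3$, then $W_g$ is also tame for almost all $g$.
\end{lem}

\begin{proof}
By Theorem \ref{planes} with $d=r-2$, $k=t=0$ and $T=m$, almost all $g$ are $(r-1)$-regular. For such $g$, different points $(x,\lambda)$ of a fiber of $\pi_g$ have different $x$.

Consider $l$ points $(x^s,\lambda^s)\in K$, $s\leq l$, with a common image $w$, such that $x_i^1,\dots,x_i^l$ are distinct for some $i$. Fix this $i$ and the pattern of coincidences among the points $x_j^s$. Let $q\leq lr$ be the number of distinct points among them. Their images $z_j^s$, together with $w$, belong to the semialgebraic set $E\subset(\R^m)^q\times\R^m$ defined by the condition
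$$\text{there are }\lambda^1,\dots,\lambda^l\in\Lambda\text{ with }\sum_j\lambda_j^sz_j^s=w\text{ for all }s.$$
These equations express $z_i^1,\dots,z_i^l$ through the other variables. So $\dim E\leq m+l(r-1)+(q-l)m$. By Theorem \ref{main}, for almost all $g$ the points $w$ in question form a set of dimension at most
$$m+qn+l(r-1)-lm\leq m-l(m-u).$$
This set is $\sigma$-compact, so the same bound holds for the union over all indices $i$ and patterns. The cases $l=1$ and $l=2$ give the estimates for $W_g$ and $M_g$. The case $l=m+1$ shows that each $x_i$ takes at most $m$ values on a fiber of $\pi_g$, so the fibers are finite.

Let $m\geq u+3$. Repeat the computation for $l=1$, with $w$ restricted to a fixed plane of dimension $\leq2$. The bound becomes $u+2-m<0$. So, for almost all $g$, the compactum $W_g$ misses all triangles with rational vertices, including degenerate ones. If $U$ is an open ball, then $U\setminus W_g$ is path connected, and any loop in it is homotopic to a polygon with rational vertices. The cone over this polygon from a rational point of $U$ lies in $U\setminus W_g$.
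\end{proof}

The following fact about dimension-raising maps is classical; we include a proof for completeness.

\begin{lem}\label{raise}
Let $\pi\colon K\to W$ be a finite-to-one surjection of finite-dimensional compacta, and let $M$ be the set of points with more than one preimage. Then $\dim K\leq\dim W\leq\max\{\dim K,\dim M+1\}$.
\end{lem}

\begin{proof}
The first inequality is the Hurewicz theorem. Denote the maximum by $s$ and consider the exact sequence of sheaves $0\to\Z\to\pi_*\Z\to\mathcal Q\to0$ on $W$ (see \cite{br} for the facts used here). A locally constant function on a compactum is constant on all sets of sufficiently small diameter. Hence $\mathcal Q$ is the increasing union of its subsheaves of sections supported in the compacta $\{w:\diam\pi^{-1}(w)\geq1/j\}\subset M$.

These compacta have dimension $<s$, and cohomology with compact supports commutes with direct limits. So $H_c^s(U;\mathcal Q)=0$ for every open $U\subset W$. Since the fibers of $\pi$ are finite, $H_c^{s+1}(U;\pi_*\Z)=H_c^{s+1}(\pi^{-1}(U);\Z)=0$. Therefore $H_c^{s+1}(U;\Z)=0$ for all $U$, and $\dim W\leq s$ by Alexandroff's theorem.
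\end{proof}

{\em Proof of Theorem \ref{regular}.}
I. Let $m\geq(r+1)n$. Then $m-u\geq n-r+1\geq3$. Take $g\in C(B,\R^m)$ as in Lemma \ref{secant}. We have
$$\dim(K\times B_0)\leq\dim X^{r+1}+r-1=(r+1)n-1<m.$$
If $M_g$ is non-empty, then the inequality $n\geq2r$ gives
$$\dim(M_g\times B_0)+1\leq2u-m+n+1<m.$$
Lemma \ref{raise}, applied to $\pi_g\times\mathrm{id}$, yields $\dim(W_g\times B_0)<m$. By (D1), $W_g$ is $B_0$-negligible. Since $B_0$ and $B$ are disjoint, a map of $X$ can be approximated on them independently. Hence the open set
$$\{g\in C(X,\R^m):g(B_0)\cap W_{g|B}=\emptyset\}$$
is dense.

Countably many products $B_0\times\dots\times B_r\times\Lambda$ cover all pairs consisting of a tuple of $r+1$ distinct points and a vector of non-zero coefficients with sum $1$. So, for almost all $g$, the images of $r+1$ distinct points satisfy no affine dependence with all coefficients non-zero. Dependences with a zero coefficient are excluded because almost all $g$ are $(r-1)$-regular. Thus almost all $g$ are $r$-regular.

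II. Suppose that the $r$-regular maps are dense for some $m<(r+1)n$. Adding coordinates preserves $r$-regularity, so we may assume that $m=(r+1)n-1$. Then $m>u$.

The tuples in $X^{r+1}$ with two equal entries form a closed set of dimension $\dim X^r<\dim X^{r+1}$. By the countable sum theorem we can choose the disjoint sets $B_i$ so that $\dim(B_0\times\dots\times B_r)=\dim X^{r+1}$. Then $\dim(K\times B_0)=m$.

By our assumption, the pairs $(g_0,g)$ with $g_0(B_0)\cap W_g=\emptyset$ form an open dense subset of $C(B_0,\R^m)\times C(B,\R^m)$. By the Kuratowski--Ulam theorem, $W_g$ is $B_0$-negligible for almost all $g$. Choose such a $g$ with $\pi_g$ finite-to-one. Now (D2) and Lemma \ref{raise} give
$$m=\dim(K\times B_0)\leq\dim(W_g\times B_0)<m,$$
a contradiction. \qed

\section{Appendix}

The bound on the number of points is not peculiar to planes.

\begin{cor}\label{family}
Let $f$ be as in Theorem \ref{main}. Let $\{Z_w\}$ be a semialgebraic family of subsets of $\R^m$ of dimension $\leq d<m-n$, whose parameter set has dimension $b$. Then, for almost all $g$, each set $f^{-1}(y)\cap g^{-1}(Z_w)$ has at most $(k+b)/(m-n-d)$ points.
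\end{cor}

\begin{proof}
The $q$-tuples lying in one member of the family form a semialgebraic set of dimension $\leq b+qd$. Proposition \ref{avoid} applies to it as soon as $q(m-n-d)>k+b$.
\end{proof}

For example, round $d$-spheres form such a family with $b=(d+2)(m-d)$.

Conjectures 4 and 5 of \cite{bv} concern integers $q\geq d-t+1$ and $0\leq n_i\leq m-d-1$. They predict that the single inequality $n_1+\dots+n_q\geq c(q)$ implies, respectively, condition (ii) of Theorem \ref{criterion} and the dimension estimate of that theorem.

\begin{cor}\label{conj}
Conjectures $4$ and $5$ of \cite{bv} are true if $T=m$, and also if $n_1=\dots=n_q$. Both are false in general.
\end{cor}

\begin{proof}
We check condition (i) of Theorem \ref{criterion}. Let $T=m$ and $c(|S|)>0$. Then
$$c(q)-c(|S|)=(q-|S|)(m-d)\geq\sum_{i\notin S}n_i,$$
so the inequality for $S$ follows from the one for $\{1,\dots,q\}$. If all $n_i=n$, then $qn\geq c(q)$ means that $q\leq N$ (with $k=0$). Hence $sn\geq c(s)$ for all $s\leq q$.

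For a counterexample take $m=5$, $T=4$, $d=2$, $t=0$, $q=3$ and $(n_1,n_2,n_3)=(0,0,2)$. Here $c(3)=2=n_1+n_2+n_3$, but $c(2)=1>n_1+n_2$. So (ii) fails.
\end{proof}

One question is left open by our results.

\medskip\noindent
{\bf Problem.} {\it Let $X$ be an $n$-dimensional Boltyanski compactum and $m\geq n+d+2$. Is it true that the maps $g$ with $|g^{-1}(\Pi)|<q$ for all $\Pi\in\PP$ are dense in $C(X,\R^m)$ if and only if $\dim X^q<c(q)$?}

\medskip
For standard compacta of positive dimension this equivalence holds by Theorems \ref{planes} and \ref{sharp}. Theorem \ref{regular} confirms it for $t=0$, $T=m$, $q=d+2$ and $1\leq d\leq n/2-1$. By Theorem \ref{sharp}(b), the restriction $m\geq n+d+2$ cannot be dropped.

\begin{thebibliography}{99}

\bibitem{bcr} J.~Bochnak, M.~Coste and M.-F.~Roy, {\em Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{bbk} S.~Bogataya, S.~Bogatyi and E.~Kudryavtseva, {\em An inverse theorem on `economic' maps}, Sb. Math. {\bf 203} (2012), 554--568.

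\bibitem{bbv} S.~Bogataya, S.~Bogatyi and V.~Valov, {\em Embeddings of finite-dimensional compacta in Euclidean spaces}, Topology Appl. {\bf 159} (2012); arXiv:1010.1892.

\bibitem{bo} S.~Bogatyi, {\em Generic planes conjecture}, Moscow Univ. Math. Bull. {\bf 67} (2012), 200--205.

\bibitem{bv} S.~Bogatyi and V.~Valov, {\em Roberts' type embeddings and conversion of the transversal Tverberg's theorem}, Sb. Math. {\bf 196} (2005), 1585--1603; arXiv:math/0503131.

\bibitem{bol} V.~Boltyanski, {\em Mappings of compacta into Euclidean spaces}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 23} (1959), 871--892.

\bibitem{br} G.~Bredon, {\em Sheaf theory}, 2nd ed., Springer, New York, 1997.

\bibitem{cc} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no and N.~Zhang, {\em When are multidegrees positive?}, Adv. Math. {\bf 374} (2020), 107382.

\bibitem{d1} A.~Dranishnikov, {\em On intersections of compacta in Euclidean space}, Proc. Amer. Math. Soc. {\bf 112} (1991), 267--275.

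\bibitem{d2} A.~Dranishnikov, {\em On intersection of compacta in Euclidean space II}, Proc. Amer. Math. Soc. {\bf 113} (1991), 1149--1154.

\bibitem{d3} A.~Dranishnikov, {\em Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions {\bf 6} (2001); arXiv:math/0501523.

\bibitem{drs} A.~Dranishnikov, D.~Repov\v s and E.~\v S\v cepin, {\em On intersections of compacta of complementary dimensions in Euclidean space}, Topology Appl. {\bf 38} (1991), 237--253.

\bibitem{e} R.~Engelking, {\em Theory of dimensions: finite and infinite}, Heldermann, Lemgo, 1995.

\bibitem{k} M.~Kat\v etov, {\em On the dimension of non-separable spaces I}, Czechoslovak Math. J. {\bf 2} (1952), 333--368.

\bibitem{kr} J.~Krasinkiewicz, {\em Imbeddings into $\R^n$ and dimension of products}, Fund. Math. {\bf 133} (1989), 247--253.

\bibitem{l} M.~Levin, {\em On the unstable intersection conjecture}, Geom. Topol. {\bf 22} (2018), 2511--2532.

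\bibitem{mr} D.~McCullough and L.~Rubin, {\em Some $m$-dimensional compacta admitting a dense set of imbeddings into $\R^{2m}$}, Fund. Math. {\bf 133} (1989), 237--245.

\bibitem{o} P.~Ostrand, {\em Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. {\bf 71} (1965), 619--622.

\bibitem{p} B.~Pasynkov, {\em On geometry of continuous maps of finite-dimensional compact metric spaces}, Proc. Steklov Inst. Math. {\bf 212} (1996), 138--162.

\bibitem{pe} H.~Perfect, {\em Independence spaces and combinatorial problems}, Proc. London Math. Soc. {\bf 19} (1969), 17--30.

\bibitem{ra} R.~Rado, {\em A theorem on independence relations}, Quart. J. Math. {\bf 13} (1942), 83--89.

\bibitem{ro} J.~Roberts, {\em A theorem on dimension}, Duke Math. J. {\bf 8} (1941), 565--574.

\bibitem{sp} S.~Spie\.z, {\em Imbeddings in $\R^{2m}$ of $m$-dimensional compacta with $\dim(X\times X)<2m$}, Fund. Math. {\bf 134} (1990), 105--115.

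\bibitem{tv1} H.~M.~Tuncali and V.~Valov, {\em On dimensionally restricted maps}, Fund. Math. {\bf 175} (2002), 35--52.

\bibitem{tv2} H.~M.~Tuncali and V.~Valov, {\em On regularly branched maps}, Topology Appl. {\bf 150} (2005); arXiv:math/0301293.

\end{thebibliography}

\end{document}
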